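\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Hb}{\bar{H}_{\varphi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\epsilon}

\title{A short proof of a corrected scaling limit for Pareto peeling in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pareto hull peeling sorts a planar point set into layers with respect to a norm. The main theorem of Bou-Rabee and Morfe states that, if the unit ball has a facet, the rescaled height function of a Poisson cloud converges to the viscosity solution of an explicit Hamilton-Jacobi equation. We give a short proof of almost sure uniform convergence under exactly their hypotheses. Their description of the limit, however, is false in general, as we show for the $\ell^1$ norm on a square. The true limit is the least supersolution with a certain quasiconcavity property. We give a necessary and sufficient condition for it to equal the viscosity solution, and verify this for log-concave intensities on convex domains.
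\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Fix a norm $\varphi$ on $\R^2$. The \emph{Pareto hull} of a compact set $A$ is
\[
\cP(A)=\{x : \text{for each } y\neq x \text{ some } a\in A \text{ has } \varphi(a-x)<\varphi(a-y)\}.
\]
For finite $A$, the peels and the \emph{height function} are
\[
E_1(A)=\cP(A),\qquad E_{k+1}(A)=\cP(A\cap\inte E_k(A)),\qquad u_A=\sum_{k\ge1}1_{\inte E_k(A)}.
\]
According to Bou-Rabee and Morfe \cite[Theorem 1.1]{BM}, the height function of a Poisson process of intensity $nf$ in a suitable set $U$, divided by $\sqrt n$, converges to the viscosity solution of
\begin{equation}\label{eq:pde}
\Hb(Du)=f \ \text{ in } U,\qquad u=0\ \text{ on }\partial U,
\end{equation}
with $\Hb$ as in \eqref{eq:H} below.

That theorem cannot be proved as stated, because it is false (Proposition \ref{prop:counter}). A point is peeled when a certain cone based at it contains no surviving point. Once the peels split into components, a distant component can occupy this cone and halt an erosion which the local equation \eqref{eq:pde} prescribes.

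We prove a corrected theorem with the same hypotheses, scaling, Hamiltonian and mode of convergence. Only the notion of solution changes. The proof is much shorter than the one in \cite{BM} and uses none of its lemmas.

\subsection{Background}
Durier-Michelot \cite{DM} described Pareto hulls in terms of cones. For a strictly convex unit ball the process is convex hull peeling, whose limit was found by Calder-Smart \cite{CS} from a dynamic programming principle. Peeling by a single quadrant is nondominated sorting. Its limit is due to Calder-Esedoglu-Hero \cite{CEH}, and Calder \cite{C16} gave a second proof by direct verification of the viscosity inequalities. Both rest on the longest chain theorem of Hammersley, Logan-Shepp and Vershik-Kerov \cite{Ham,LS,VK}.

The closest work is \cite{BM}, which addressed a conjecture of Calder \cite{Cmini}. We know of no other proof and of no earlier correction. From \cite{BM} we take the Hamiltonian, the compatibility condition, the dynamic programming principle, and the plan of comparing half-relaxed limits in the sense of Barles-Perthame \cite{BP}. A discrepancy like the one found here is known for Tukey depth: Molina-Fructuoso and Murray \cite{MM} showed that it is a supersolution of its equation but need not be a subsolution.

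\subsection{Main result}
For a basis $(v,w)$ of $\R^2$ let $Q(v,w)=\{av+bw: a,b>0\}$. A \emph{facet} is a maximal nondegenerate segment in $\{\varphi=1\}$. If the segment $[v,-w]$ is a facet, then $Q(v,w)$ is called a \emph{flat cone}. Let $\cK$ consist of the flat cones and all open half-planes with $0$ on their boundary. The Hamiltonian of \cite{BM} is
\begin{equation}\label{eq:H}
\Hb(\xi)=\max\Big\{0,\ \sup_{[v,-w]\text{ a facet}}\frac{\ip{\xi}{v}\ip{\xi}{w}}{|v\times w|}\Big\}.
\end{equation}
If $\Hb(\xi)>0$, exactly one flat cone $Q_\xi=Q(v,w)$ has $\ip\xi v<0$ and $\ip\xi w<0$ (Lemma \ref{lem:H}). For the $\ell^1$ norm the flat cones are the four coordinate quadrants and $\Hb(\xi)=|\xi_1\xi_2|$.

Our standing assumptions are those of \cite[Theorem 1.1]{BM}.
\begin{itemize}
\item[(A1)] There is at least one facet.
\item[(A2)] $U$ is bounded, open and \emph{Pareto efficient}: $\inte\cP(\bar U)=U$.
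\item[(A3)] $U$ is \emph{compatible}: each $x\in\partial U$ has a flat cone $Q$ with $(x+Q)\cap U=\emptyset$.
\item[(A4)] $f:U\to(0,\infty)$ is bounded and continuous.
\end{itemize}
Let $X_n$ be Poisson processes of intensity $nf$ in $U$, coupled in any way, and put $u_n=u_{X_n}$ and $\bar u_n=n^{-1/2}u_n$.

As usual, an upper semicontinuous $g$ is a \emph{subsolution} if $\Hb(\xi)\le f(x)$ for all $x\in U$ and $\xi\in D^+g(x)$. A lower semicontinuous $h$ is a \emph{supersolution} if $\Hb(\xi)\ge f(x)$ for all $x\in U$ and $\xi\in D^-h(x)$. A \emph{viscosity solution} of \eqref{eq:pde} is a continuous function that is both and vanishes off $U$.

\begin{definition}\label{def:sol}
(i) A function $h:\R^2\to\R$ is \emph{Pareto quasiconcave} if each $x\in\R^2$ has a $K\in\cK$ with $h\le h(x)$ on $x+K$.

(ii) An upper semicontinuous $g:\R^2\to\R$ is a \emph{Pareto subsolution} if $\Hb(\xi)\le f(x)$ whenever $x\in U$, $\xi\in D^+g(x)$, $\Hb(\xi)>0$, and
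\begin{equation}\label{eq:exposed}
g<g(x)\quad\text{on } (x+\bar Q_\xi)\setminus\{x\}.
\end{equation}

(iii) A \emph{Pareto solution} is a continuous, non-negative, Pareto quasiconcave function that vanishes off $U$ and is both a supersolution and a Pareto subsolution.
\end{definition}

\begin{theorem}\label{thm:main}
Under \textup{(A1)--(A4)} there is a unique Pareto solution $\bar u$, and almost surely $\bar u_n\to\bar u$ uniformly in $\R^2$. It is the least non-negative Pareto quasiconcave supersolution. The Hamiltonian $\Hb$ is non-negative and continuous, and it is neither convex nor coercive.
\end{theorem}

The next result says when the conclusion of \cite{BM} holds in its original form.

\begin{theorem}\label{thm:local}
Under \textup{(A1)--(A4)}, problem \eqref{eq:pde} has a unique viscosity solution $\hat u$, and $\hat u\le\bar u$. We have $\hat u=\bar u$ if and only if $\hat u$ is Pareto quasiconcave. This is so in each of the following cases:
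\begin{itemize}
\item[(a)] every nonempty set $\{\bar u>t\}$ is connected;
\item[(b)] the unit ball has only one pair of opposite facets;
\item[(c)] $U$ and $f^{-1/2}$ are convex, for instance if $f$ is constant or log-concave on a convex $U$.
\end{itemize}
\end{theorem}

Some such condition is needed.

\begin{prop}\label{prop:counter}
Let $\varphi$ be the $\ell^1$ norm, $U=(-1,1)^2$, $\delta=1/100$, and
\[
f(x)=\min\{1,\ \delta^2+\delta^{-2}\max(x_1x_2,0)\}.
\]
Then \textup{(A1)--(A4)} hold, but the limit of $\bar u_n$ is not a viscosity solution of \eqref{eq:pde}.
\end{prop}

\subsection{Method of Proof}
Most of the work in \cite{BM} goes into the supersolution inequality. Gradients with $\Hb(\xi)=0$ are excluded there in three cases, each with its own growth lemma, and the last requires a long study of cones near the round part of the unit ball. Two observations replace all of this.

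First, take \emph{any} two independent extreme points of the unit ball as axes. Then every cone in $\cK$ contains one of the four quadrants. (For the endpoints of a facet this is essentially \cite[Lemma 6.2]{BM}.) Choosing the axes to suit $\xi$ reduces every norm to the $\ell^1$ picture.

Second, each layer is then a union of four chains. A small box holds order $n$ points and its chains have length of order $\sqrt n$, so it must meet many layers. This pigeonhole count, of Erd\H{o}s-Szekeres type (compare \cite{BFHW}), excludes all degenerate gradients at once.

For the upper bound we follow a chain down through the layers, as in \cite{C16}, and record only where it ends. The resulting lemma gives the uniform bound, the boundary condition and the subsolution inequality. Finally, Pareto quasiconcavity forces \eqref{eq:exposed} at the point selected by doubling variables, so comparison still holds.

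\subsection{Outline of the Paper}
Sections \ref{sec:geom} and \ref{sec:chains} contain the geometric and probabilistic inputs. Section \ref{sec:visc} reduces Theorem \ref{thm:main} to two propositions and gives the counterexample. The propositions are proved in Sections \ref{sec:sub} and \ref{sec:super}. Theorem \ref{thm:local}, which is not needed for convergence, is proved in Section \ref{sec:local}. Section \ref{sec:remarks} has closing remarks.

\subsection{Notation and conventions}
\begin{itemize}
\item $\|\cdot\|$ is the Euclidean norm, $v\times w=v_1w_2-v_2w_1$, and $|R|$ is the area of $R$.
\item $\xi\in D^+g(x)$ means $g(y)\le g(x)+\ip{\xi}{y-x}+o(\|y-x\|)$, and $D^-g=-D^+(-g)$. The definitions above are equivalent to those using test functions \cite{CIL}.
\item The \emph{quadrants} of a basis $(v,w)$ are the four cones $Q(\pm v,\pm w)$. Its \emph{boxes} are the sets $x+[0,a]v+[0,b]w$ with $a,b\ge0$. We write $R_Q(x,y)$ for this box when $Q=Q(v,w)$ and $y=x+av+bw$.
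\item We set $f=0$ off $U$. Subsequences are not relabeled. Numbering in \cite{BM} and \cite{C16} refers to the arXiv versions.
\end{itemize}

\section{Pareto Hulls and the Effective Hamiltonian}\label{sec:geom}

\subsection{Geometric preliminaries}
Call a basis \emph{extreme} if both vectors are extreme points of $\{\varphi\le1\}$. For example, $(v,w)$ is extreme if $[v,-w]$ is a facet.

\begin{lemma}\label{lem:cones}
\textup{(i)} If $K\in\cK$ and $e$ is an extreme point, then $\bar K$ contains $e$ or $-e$. Consequently $K$ contains a quadrant of every extreme basis.

\textup{(ii)} If $x_j\to x$ and $K_j\in\cK$, then there is a $K\in\cK$ such that, along a subsequence, each point of $x+K$ lies in $x_j+K_j$ for all large $j$.
\end{lemma}

\begin{proof}
(i) The first claim is clear for half-planes. If $K=Q(v,w)$ is flat, the points of $\{\varphi=1\}$ outside $\bar K\cup-\bar K$ form the relative interiors of the facets $\pm[v,-w]$, so none is extreme. The second claim follows because $K$ is an open convex cone.

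(ii) If a facet subtends the angle $\theta$ at the origin, its flat cones have aperture $\pi-\theta$. These angles $\theta$ sum to at most $2\pi$. So either one cone occurs infinitely often among the $K_j$, or their apertures tend to $\pi$. In the second case, pass to a subsequence along which the bisectors converge and let $K$ be the limiting half-plane.
\end{proof}

\subsection{Properties of the Hamiltonian}

\begin{lemma}\label{lem:H}
\textup{(i)} If $\Hb(\xi)>0$, exactly one flat cone $Q_\xi=Q(v,w)$ has $\ip\xi v,\ip\xi w<0$, and it attains the supremum in \eqref{eq:H}.

\textup{(ii)} For each $\xi$ there is an extreme basis with $|\ip\xi v\ip\xi w|\le\Hb(\xi)\,|v\times w|$.

\textup{(iii)} $\Hb$ is continuous, and it is neither convex nor coercive.
\end{lemma}

\begin{proof}
Part (ii) is trivial for $\xi=0$. For $\xi\ne0$ choose $q$ with $\varphi(q)=1$ and $\ip\xi q=0$. The term of a facet in \eqref{eq:H} is positive exactly when $q$ or $-q$ lies in its relative interior. This holds for at most one pair of opposite facets, which gives (i). If $q$ is not extreme, the facet through $q$ gives (ii). If $q$ is extreme, take any extreme basis with $v=q$.

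In the last case $\Hb(\xi)=0$. Thus $\Hb$ vanishes on two distinct lines through $0$, but not identically, so it is neither coercive nor convex. Finally, normalize $v$ and $w$ to Euclidean length one and use $\ip\xi v\ip\xi w\le\frac14\ip{\xi}{v+w}^2$. This shows that a facet subtending the angle $\theta$ contributes at most $\frac12\|\xi\|^2\tan(\theta/2)$. The angles are summable, so $\Hb$ is a locally uniform limit of maxima of finitely many quadratic forms.
\end{proof}

\subsection{Cone characterization and dynamic programming}
The next lemma is a form of the characterization in \cite{DM}; see also \cite[Theorem 2.1]{BM}. We include a proof.

\begin{lemma}\label{lem:hull}
For finite $A$, we have $x\in\inte\cP(A)$ if and only if $A$ meets $x+K$ for every $K\in\cK$.
\end{lemma}

\begin{proof}
For $d\neq0$ let $W_d=\{z:\varphi(z+td)>\varphi(z)\text{ for all }t>0\}$. Since $\varphi$ is convex and $A$ is finite, $x\in\cP(A)$ if and only if $A$ meets every $x+W_d$. On each line parallel to $d$, the set $W_d$ is the closed ray starting at the last minimizer of $\varphi$. A supporting line parallel to $d$ touches the unit ball in a possibly degenerate segment $[-w,v]$ with $v+w\in[0,\infty)d$. The last minimizers on this line and on its negative are $v$ and $w$. By homogeneity,
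\[
W_d=\big([0,\infty)v\cup[0,\infty)w\big)+[0,\infty)d .
\]
If $v+w\ne0$ this is the closure of the flat cone $Q(v,w)$, and otherwise it is a closed half-plane. Every flat cone arises in this way. Also, a closed half-plane bounded by $\R q$, with $\varphi(q)=1$, contains some $W_d$: take $d$ along a supporting line at $q$, pointing into the half-plane. Hence $x\in\cP(A)$ if and only if $A$ meets $x+\bar K$ for all $K\in\cK$.

If $x\in\inte\cP(A)$ and $z\in K$ is small, then $A$ meets $x+z+\bar K\subseteq x+K$. If $x\notin\inte\cP(A)$, there are $x_j\to x$ and $K_j\in\cK$ with $A\cap(x_j+K_j)=\emptyset$. Lemma \ref{lem:cones}(ii) then gives $K$ with $A\cap(x+K)=\emptyset$.
\end{proof}

Since $\cP$ is monotone, the peels are nested. Each round removes a point, namely any maximizer of a nonzero linear function, so $u_A$ is finite. By Lemma \ref{lem:hull}, $u_A(x)>k$ if and only if every $x+K$ contains an $a\in A$ with $u_A(a)\ge k$. This is the dynamic programming principle of \cite{BM}:
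\begin{equation}\label{eq:dpp}
u_A(x)=\min_{K\in\cK}\ \max_{a\in A\cap(x+K)}\big(u_A(a)+1\big),\qquad \max\emptyset=0.
\end{equation}
If $y\in x+K$, then $y+K\subseteq x+K$. So a cone $K$ attaining the minimum at $x$ satisfies
\begin{equation}\label{eq:cone}
u_A+1_A\le u_A(x)\quad\text{on } x+K.
\end{equation}

\section{Preliminaries on Longest Chains}\label{sec:chains}

For a cone $C$, a \emph{$C$-chain} is a sequence of distinct points with increments in $C$. Let $\ell_n^C(R)$ be the largest number of points in a $C$-chain in $X_n\cap R$.

We quote one probabilistic theorem. Let $L_s$ be the length of the longest $[0,\infty)^2$-chain in a Poisson process of intensity $s$ on the unit square. Then
\begin{equation}\label{eq:ulam}
\sum_{n\ge1}\mathbb P\big(|n^{-1/2}L_{cn}-2\sqrt c\,|>\eps\big)<\infty\qquad\text{for all } c,\eps>0.
\end{equation}
The limit is from \cite{Ham,LS,VK}, and this summable form is \cite[Theorem 3]{C16}.

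\begin{prop}\label{prop:chains}
Almost surely the following holds for every basis $(v,w)$ and every box $R$ of that basis. If $0\le m\le f\le M$ in a neighborhood of $R$, and $C$ is $Q(v,w)$ or its closure, then
\[
2\sqrt{m|R|}\le\liminf_{n\to\infty}\frac{\ell_n^C(R)}{\sqrt n}\le\limsup_{n\to\infty}\frac{\ell_n^C(R)}{\sqrt n}\le2\sqrt{M|R|},
\qquad
\liminf_{n\to\infty}\frac{\#(X_n\cap R)}{n}\ge m|R|.
\]
\end{prop}

\begin{proof}
First let all the data be rational, with $|R|>0$. Almost surely no two points of $X_n$ differ by a multiple of $v$ or $w$, so the choice of $C$ is immaterial. The process $X_n\cap R$ lies stochastically between Poisson processes of intensities $nm$ and $nM$. Map $R$ affinely onto the unit square and apply the Borel-Cantelli lemma, using \eqref{eq:ulam} for chains and the Poisson tail bound for the count. Intersect these countably many events.

For general data, the upper bound follows by slightly enlarging the cone, the box and $M$ to rational ones. The lower bounds are trivial if $m|R|=0$, and otherwise follow by slightly shrinking the cone, the box and $m$.
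\end{proof}

We fix an outcome in this event. Everything below is deterministic.

\section{Viscosity solutions and basic estimates}\label{sec:visc}

\subsection{Proof of Theorem \ref{thm:main}}
The half-relaxed limits
\[
u^*(x)=\limsup_{n\to\infty,\ y\to x}\bar u_n(y),\qquad u_*(x)=\liminf_{n\to\infty,\ y\to x}\bar u_n(y)
\]
are upper and lower semicontinuous respectively, and $0\le u_*\le u^*$. We will prove three facts about them.

\begin{lemma}\label{lem:boundary}
The function $u^*$ is bounded and vanishes off $U$.
\end{lemma}

\begin{prop}\label{prop:sub}
The function $u^*$ is a Pareto subsolution.
\end{prop}

\begin{prop}\label{prop:super}
The function $u_*$ is a Pareto quasiconcave supersolution.
\end{prop}

They are combined by a comparison principle. Its first case is standard \cite{CIL}.

\begin{lemma}\label{lem:comparison}
Let $g:\R^2\to\R$ be upper semicontinuous and vanish off $U$, and let $h:\R^2\to[0,\infty)$ be a supersolution. Suppose that \textup{(i)} $g$ is a subsolution, or that \textup{(ii)} $g$ is a Pareto subsolution and $h$ is Pareto quasiconcave. Then $g\le h$.
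\end{lemma}

\begin{proof}
Otherwise $g-\lambda h$ takes a value $\eta>0$ for some $\lambda>1$. Put
\[
\Phi(x,y)=g(x)-\lambda h(y)-\frac{\|x-y\|^2}{2\eps}.
\]
Where $\Phi\ge\eta$, the point $x$ lies in the compact set $\{g\ge\eta\}\subseteq U$ and $\|x-y\|^2\le2\eps\max g$. So $\Phi$ has a global maximum point $(x,y)$, and for small $\eps$ we have $y\in U$ and $\lambda^2f(y)>f(x)$. The vector $\xi=(x-y)/\eps$ satisfies $\xi\in D^+g(x)$ and $\xi/\lambda\in D^-h(y)$. Hence
\[
\Hb(\xi)\ge\lambda^2f(y)>f(x).
\]
This is a contradiction in case (i). In case (ii) it remains to check \eqref{eq:exposed}.

Write $Q_\xi=Q(v,w)$. By Lemma \ref{lem:cones}(i), $h\le h(y)$ on $y+T$ for some quadrant $T$ of $(v,w)$. Since $\xi/\lambda\in D^-h(y)$, we have $\ip{\xi}{\cdot}\le0$ on $T$, so $T=Q_\xi$. By lower semicontinuity, $h\le h(y)$ on $y+\bar Q_\xi$. For $z\in\bar Q_\xi\setminus\{0\}$ and $0<\theta<1$, the inequality $\Phi(x+z,y+(1-\theta)z)\le\Phi(x,y)$ therefore gives
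\[
g(x+z)-g(x)\le\theta\ip\xi z+\frac{\theta^2\|z\|^2}{2\eps}.
\]
The right side is negative for small $\theta$, because $\ip\xi z<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The three facts and Lemma \ref{lem:comparison}(ii) give $u^*\le u_*$. So $\bar u:=u^*=u_*$ is continuous and is a Pareto solution. By the same lemma, any Pareto solution lies below every non-negative Pareto quasiconcave supersolution. This proves minimality and uniqueness, and in particular $\bar u$ is not random. Equality of the half-relaxed limits gives locally uniform convergence. By (A2), $\inte\cP(X_n)\subseteq\inte\cP(\bar U)=U$, so
\begin{equation}\label{eq:support}
u_n=0\quad\text{off } U,
\end{equation}
and the convergence is uniform. The claims about $\Hb$ follow from \eqref{eq:H} and Lemma \ref{lem:H}(iii).
\end{proof}

\subsection{Global bound and boundary condition}

\begin{lemma}\label{lem:descent}
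Let $Q$ be a flat cone and $0<t<u^*(x)$. There is a $y\in(x+\bar Q)\cap\bar U$ such that
\[
u^*(y)\ge u^*(x)-t\qquad\text{and}\qquad t\le2\sqrt{M\,|R_Q(x,y)|}
\]
whenever $f\le M$ in a neighborhood of $R_Q(x,y)$.
\end{lemma}

\begin{proof}
Along a subsequence choose $x_n\to x$ with $\bar u_n(x_n)\to u^*(x)$. By \eqref{eq:dpp}, if $u_n(z)\ge1$, then $z+Q$ contains a point of $X_n$ of height at least $u_n(z)-1$. For large $n$ we can take $k_n=\lceil t\sqrt n\rceil$ such steps from $x_n$. They form a $Q$-chain of $k_n$ points in $X_n\cap R_Q(x_n,y_n)$, where the last point $y_n$ satisfies $u_n(y_n)\ge u_n(x_n)-k_n$. Pass to a subsequence with $y_n\to y$. The first inequality follows. For the second, apply Proposition \ref{prop:chains} to a box containing $R_Q(x,y)$ in its interior, and let that box shrink to $R_Q(x,y)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:boundary}]
By \eqref{eq:support}, $u^*=0$ off $\bar U$. For a fixed flat cone $Q$, the areas $|R_Q(x,y)|$ with $x,y\in\bar U$ are bounded. So Lemma \ref{lem:descent} with $M=\sup f$ bounds $u^*$. For $x\in\partial U$ take $Q$ from (A3). The open set $x+Q$ misses $\bar U$, so $|R_Q(x,y)|=0$ for all $y\in(x+\bar Q)\cap\bar U$. By Lemma \ref{lem:descent}, $u^*(x)$ cannot be positive.
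\end{proof}

\subsection{Counterexample to the local equation}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Projecting coordinatewise onto $\bar U$ increases no distance to a point of $\bar U$. So $\cP(\bar U)=\bar U$ and (A2) holds. The other assumptions are clear. Note that $f\le1$, that $f=1$ on $\pm(\delta,1)^2$, and that $f=\delta^2$ on $U\cap\{x_1x_2\le0\}$. Suppose that the limit $\bar u$ is a viscosity solution of $|u_{x_1}u_{x_2}|=f$. We estimate it at $x_0=(3\delta,3\delta)$ in two ways.

\emph{Step 1: Upper bound.} For $x\in[0,1]\times\{0\}$ apply Lemma \ref{lem:descent} with $Q=(0,\infty)\times(-\infty,0)$. The box lies in $[0,1]\times[-1,0]$ and any $M>\delta^2$ is allowed, so $\bar u(x)\le2\delta$. By symmetry and the boundary condition, $\bar u\le2\delta$ on $\partial[0,1]^2$. For $\lambda>1$, the function $\chi=2\lambda\sqrt{x_1x_2}$ has $|\chi_{x_1}\chi_{x_2}|=\lambda^2>f$ in $(0,1)^2$. Since $\bar u$ is a subsolution, the maximum of $\bar u-\chi$ over $[0,1]^2$ is attained on the boundary. Letting $\lambda\to1$ gives
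\[
\bar u(x_0)\le2\delta+6\delta=0.08 .
\]

\emph{Step 2: Lower bound.} Let $p(s)=(s-\delta)(1-s)$ and $\psi(x)=2\sqrt{p(x_1)p(x_2)}$. Then $\psi$ vanishes on $\partial[\delta,1]^2$, and inside this square $|\psi_{x_1}\psi_{x_2}|=|p'(x_1)p'(x_2)|<1=f$. Since $\bar u$ is a supersolution, $\bar u-\psi$ has no interior minimum. Thus $\bar u(x)\ge\psi(x)$, and likewise $\bar u(-x)\ge\psi(x)$, for $x\in[\delta,1]^2$. It follows that
\[
\bar u\ge\psi(2\delta,\tfrac12)=(1-2\delta)\sqrt\delta=0.098
\quad\text{at}\quad(\tfrac12,\tfrac12),\ (2\delta,\tfrac12),\ (-\tfrac12,-\tfrac12),\ (\tfrac12,2\delta).
\]
Each open quadrant at $x_0$ contains one of these four points. By \eqref{eq:cone}, $u_n(x_0)$ is at least the smallest of their heights. So $\bar u(x_0)\ge0.098$, contradicting Step 1.
\end{proof}

This argument does not depend on Theorem \ref{thm:main}. It rules out any viscosity solution as a uniform limit of $\bar u_n$.

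\begin{remark}
The gap in \cite{BM} is in the proof of Proposition 4.3, in Section 5 there. A local test function is modified so that it is strictly monotone for the cone order and lies above $u^*$ on the whole cone. This presupposes \eqref{eq:exposed}. The step is harmless for nondominated sorting, where the depth is monotone, but heights in Pareto peeling are not monotone.
\end{remark}

\section{Subsolution proof}\label{sec:sub}

We combine Lemma \ref{lem:descent} with the arithmetic-geometric mean inequality, in the spirit of \cite{CEH,C16}.

\begin{proof}[Proof of Proposition \ref{prop:sub}]
Let $x\in U$ and $\xi\in D^+u^*(x)$ with $\Hb(\xi)>0$, and assume \eqref{eq:exposed} for $g=u^*$. In particular $u^*(x)>0$. Write $Q_\xi=Q(v,w)$, $\alpha=-\ip\xi v>0$ and $\beta=-\ip\xi w>0$.

For small $t>0$, Lemma \ref{lem:descent} gives $y_t=x+a_tv+b_tw\in\bar U$ with $a_t,b_t\ge0$. Any limit point $y$ of $y_t$ as $t\to0$ lies in $x+\bar Q_\xi$ and has $u^*(y)\ge u^*(x)$, by upper semicontinuity. So \eqref{eq:exposed} forces $y_t\to x$. By continuity of $f$,
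\[
t\le2\sqrt{(f(x)+o(1))\,|v\times w|\,a_tb_t},
\]
and in particular $a_tb_t>0$. Since $\xi\in D^+u^*(x)$, we also have
\[
t\ge u^*(x)-u^*(y_t)\ge(1-o(1))(\alpha a_t+\beta b_t)\ge(2-o(1))\sqrt{\alpha\beta\,a_tb_t}.
\]
Hence $\alpha\beta\le f(x)|v\times w|$. By Lemma \ref{lem:H}(i), this says $\Hb(\xi)\le f(x)$.
\end{proof}

\section{Supersolution proof}\label{sec:super}

We count the layers that meet one small box. The use of three higher points in Step 3 to force the direction of peeling comes from \cite[Lemma 6.3]{BM}.

\begin{proof}[Proof of Proposition \ref{prop:super}]
Fix $x\in\R^2$. Along a subsequence choose $x_n\to x$ with $\bar u_n(x_n)\to u_*(x)$. By \eqref{eq:cone} at $x_n$ and Lemma \ref{lem:cones}(ii), $u_*\le u_*(x)$ on $x+K$ for some $K\in\cK$. So $u_*$ is Pareto quasiconcave.

Now let $x\in U$ and $\xi\in D^-u_*(x)$. By Lemma \ref{lem:H}(ii), it suffices to show that every extreme basis $(v,w)$ satisfies
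\begin{equation}\label{eq:goal}
|\ip\xi v\ip\xi w|\ge\gamma:=f(x)\,|v\times w|.
\end{equation}
By \eqref{eq:cone} and Lemma \ref{lem:cones}(i), we can assign to each $y\in\R^2$ a quadrant $T_n(y)$ of this basis, its \emph{type}, such that
\begin{equation}\label{eq:type}
u_n+1_{X_n}\le u_n(y)\quad\text{on } y+T_n(y).
\end{equation}
After passing to a subsequence and changing the signs of $v$ and $w$, we may assume that $T_n(x_n)=Q:=Q(v,w)$ for all $n$. Then $u_*\le u_*(x)$ on $x+Q$, so
\[
\alpha:=-\ip\xi v\ge0,\qquad\beta:=-\ip\xi w\ge0.
\]

\emph{Step 1: A box that meets few layers.} Fix $a,b>0$, and for small $\eps>0$ let
\[
R=x+\eps^2(v+w)+[0,\eps a]v+[0,\eps b]w .
\]
Note that $f(x)|R|=\eps^2\gamma ab$. For large $n$ we have $R\subseteq x_n+Q$, and so $u_n\le u_n(x_n)$ on $R$. The number $N_n$ of values that $u_n$ takes on $R$ is thus at most $u_n(x_n)-\min_Ru_n+1$. Therefore
\begin{equation}\label{eq:layers}
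\limsup_{n\to\infty}\frac{N_n}{\sqrt n}\le u_*(x)-\min_Ru_*\le\eps(\alpha a+\beta b)+o(\eps).
\end{equation}

\emph{Step 2: The gradient is nondegenerate.} Split $X_n\cap R$ into at most $4N_n$ classes by height and type. By \eqref{eq:type}, two points in a class of type $T$ cannot differ by a vector in $T\cup-T$. So the class can be ordered as a $\bar T'$-chain, where $T'$ is a quadrant adjacent to $T$. Hence
\[
\#(X_n\cap R)\le4N_n\max_{T'}\ell_n^{\bar T'}(R).
\]
Divide by $\eps^2n$, let $n\to\infty$, and then let $\eps\to0$. Proposition \ref{prop:chains} and \eqref{eq:layers} give
\[
\gamma ab\le8(\alpha a+\beta b)\sqrt{\gamma ab}\qquad\text{for all }a,b>0.
\]
Since $\gamma>0$, sending $a\to\infty$ shows that $\alpha>0$, and sending $b\to\infty$ shows that $\beta>0$.

\emph{Step 3: The sharp constant.} By Step 2, each quadrant $T\ne Q$ contains a vector $z$ with $\ip\xi z>0$. So there is a point $y_T\in x+T$ with $u_*(y_T)>u_*(x)$. For small $\eps$ and large $n$, every $y\in R$ satisfies
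\[
y_T\in y+T\qquad\text{and}\qquad u_n(y_T)>u_n(x_n)\ge u_n(y).
\]
By \eqref{eq:type}, all points of $R$ then have type $Q$. By \eqref{eq:type} again, $u_n$ strictly decreases along each $Q$-chain in $X_n\cap R$, so $\ell_n^Q(R)\le N_n$. Divide by $\eps\sqrt n$ and take limits as before to get
\[
2\sqrt{\gamma ab}\le\alpha a+\beta b\qquad\text{for all }a,b>0.
\]
The choice $a=\beta$, $b=\alpha$ gives $\gamma\le\alpha\beta$, which is \eqref{eq:goal}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Agreement with the viscosity solution}\label{sec:local}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Since $\Hb(0)=0<f$, a supersolution has no local minimum in $U$, so it is non-negative if it is non-negative on $\partial U$. After redefining functions to be zero off $U$, Lemma \ref{lem:comparison}(i) is therefore the usual comparison principle for \eqref{eq:pde}. Perron's theorem \cite[Theorem 4.1]{CIL} gives a solution whenever comparison holds and there are a continuous subsolution and a continuous supersolution with zero boundary values. Here $0$ and $\bar u$ serve. So $\hat u$ exists, is unique, and satisfies $0\le\hat u\le\bar u$. It is a Pareto solution exactly when it is Pareto quasiconcave, which proves the criterion.

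\emph{Cases \textup{(a)} and \textup{(b)}.} Let $x\in U$ and $\xi\in D^+\bar u(x)$ with $\Hb(\xi)>0$, and write $Q_\xi=Q(v,w)$. We show that \eqref{eq:exposed} holds automatically, so that $\bar u$ is a subsolution. For all small $r>0$, the maximum $t$ of $\bar u$ on the segment $S=[x+rv,x+rw]$ is less than $\bar u(x)$. It is enough to prove that $\bar u\le t$ on
\[
\Gamma=\{x+av+bw:\ a,b\ge0,\ a+b\ge r\}.
\]
Suppose that $x+z\in S$ and $z/\varphi(z)$ is extreme. Choose $K\in\cK$ with $\bar u\le\bar u(x+z)\le t$ on $x+z+\bar K$. Then $-z\notin\bar K$, so $z\in\bar K$ by Lemma \ref{lem:cones}(i). Thus $\bar u\le t$ on the ray $x+[1,\infty)z$.

In case (b) this applies to every point of $S$, and the rays cover $\Gamma$. In case (a) we apply it to the endpoints of $S$ and get $\bar u\le t$ on $\partial\Gamma$. The connected set $\{\bar u>t\}$ contains $x\notin\Gamma$ and misses $\partial\Gamma$, so it misses $\Gamma$.

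\emph{Case \textup{(c)}.} We use a concavity maximum principle in the style of Korevaar \cite{Kor}. It suffices to show that $\hat u(\frac{x+y}2)\ge\min(\hat u(x),\hat u(y))$ for all $x,y$. Indeed, the open sets $\{\hat u>t\}$ are then convex, and separation by half-planes shows that $\hat u$ is Pareto quasiconcave.

Suppose the inequality fails somewhere. The smooth function $\mu(s,t)=-k^{-1}\log(e^{-ks}+e^{-kt})$ lies below $\min(s,t)$ and tends to it as $k\to\infty$. Its partial derivatives are positive and sum to $1$. We can fix $k$, $\lambda>1$ and $\eta>0$ so that, for all $\eps>0$, the supremum of
\[
\mu(\hat u(x),\hat u(y))-\lambda\hat u(z)-\frac{1}{2\eps}\Big\|\frac{x+y}2-z\Big\|^2
\]
is at least $\eta$. As in Lemma \ref{lem:comparison}, it is attained at some $(x,y,z)$ with $x,y\in\{\hat u\ge\eta\}$. Since $U$ is convex, $m=(x+y)/2$ stays in a compact subset of $U$, and $z-m\to0$ as $\eps\to0$.

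Let $\xi=(m-z)/\eps$, and let $\theta$ and $1-\theta$ be the partial derivatives of $\mu$ at $(\hat u(x),\hat u(y))$. Varying one point at a time gives
\[
\frac{\xi}{2\theta}\in D^+\hat u(x),\qquad\frac{\xi}{2(1-\theta)}\in D^+\hat u(y),\qquad\frac\xi\lambda\in D^-\hat u(z).
\]
Put $c=f^{-1/2}$ and $\sigma=\Hb(\xi)^{1/2}$. For small $\eps$ we obtain $\sigma c(x)\le2\theta$, $\sigma c(y)\le2(1-\theta)$ and $\sigma c(z)\ge\lambda$. By convexity of $c$, the first two give $\sigma c(m)\le1$. So $c(z)\ge\lambda c(m)$, which contradicts the continuity of $c$ as $\eps\to0$.
\end{proof}

\section{Further remarks and some open problems}\label{sec:remarks}

\subsection{Points of differentiability}
The equation $\Hb(D\bar u)=f$ holds at every $x\in U$ where $\bar u$ is differentiable. To see this, put $\xi=D\bar u(x)$, so that $\Hb(\xi)\ge f(x)>0$, and write $Q_\xi=Q(v,w)$. For each other quadrant $T$ of $(v,w)$, the set $x+T$ contains a point where $\bar u>\bar u(x)$. Given $z\in\bar Q_\xi\setminus\{0\}$, let $y=x+rz$ with $r>0$ small. Then $\bar u(y)<\bar u(x)$, and those three points lie in the corresponding sets $y+T$. Pareto quasiconcavity and Lemma \ref{lem:cones}(i) give $\bar u\le\bar u(y)$ on $y+\bar Q_\xi$, which contains $x+z$. So \eqref{eq:exposed} holds, and $\Hb(\xi)\le f(x)$.

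\subsection{Open problems}
Does every norm with at least two pairs of facets admit $U$ and $f$ with $\bar u\ne\hat u$? If so, Theorem \ref{thm:local}(b) is sharp. It would also be useful to have a rate in Theorem \ref{thm:main}, which our compactness argument does not provide.

\end{document}
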